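\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\co}{\lessdot}
\newcommand{\scR}{\mathrm{scR}}
\newcommand{\sqcR}{\mathrm{sqcR}}
\newcommand{\Unfold}{\mathrm{Unfold}}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\title{Strict circular seriation by sorting one row\\ and joining the closest ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmona, Chepoi, Naves, and Pr\'ea (2023) proved that a compatible circular
order of a strictly quasi-circular or strictly circular Robinson space can be
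found in $O(n\log n)$ time, and that these spaces can be recognized in $O(n^2)$
time. In this paper, we prove their theorem by a simpler algorithm with a
shorter analysis. We sort one row of the distance matrix, cut the sorted list
in two, unfold each piece into an arc with one comparison per point, and join
the two arcs at their closest ends. No quadruplet is tested, and ties need no
separate treatment. The same proof determines the number of compatible orders.
We also give a short proof that pre-circular and circular Robinson spaces
coincide.
\end{abstract}

\section{Introduction}\label{s:intro}

The \emph{seriation problem}, which goes back to Robinson~\cite{Ro}, is to
arrange $n$ objects on a line so that their dissimilarities grow as the objects
get farther apart. The dissimilarities for which this is possible are called
\emph{Robinson}. Pr\'ea and Fortin~\cite{PrFo} showed how to recognize them in
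$O(n^2)$ time. When the growth is strict, finding the order is easy: a point
farthest from an arbitrary point is an end of the line, and it remains to sort
by distance from this end (see, for instance, \cite[Lemma~3]{ThTo}).

In \emph{circular seriation} the line is replaced by a circle, so there is no
end to start from. Several circular analogues of Robinson dissimilarities were
proposed by Hubert, Arabie, and Meulman~\cite{HuArMe} and by Brucker and
Osswald~\cite{BrOs}. Armstrong, Guzm\'an, and Sing Long~\cite{ArGuSi} solved
the strict quasi-circular problem in $O(n^2)$ time by a recursive algorithm,
which merges chains of nearest neighbors and stores their possible orientations
in PQ-trees.

The simplest solution that we know of is due to Carmona, Chepoi, Naves, and
Pr\'ea~\cite{CCNP}. Their main theorem \cite[Theorem~5.6]{CCNP} gives a
compatible order in $O(n\log n)$ time, for strictly quasi-circular and for
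strictly circular Robinson spaces. They take a point $x$ and a point $x'$
farthest from $x$, and prove that the points nearer to $x$ and the points
nearer to $x'$ form two arcs. One construction applies if some point is
equidistant from $x$ and $x'$. Otherwise, the two arcs are split into four
pieces, which are sorted. This leaves two candidate orders. To choose between
them, they show that a wrong candidate fails on one of $O(n)$ special
quadruplets, and they test these quadruplets.

In this paper, we obtain the same theorem with a simpler algorithm
(Theorem~\ref{t:main}). We keep from~\cite{CCNP} the plan of ordering two
complementary arcs and then gluing them, but we change both steps.
\begin{itemize}
\item Our arcs consist of a prefix and a suffix of a single sorted row. The cut
is made where the list passes from a point nearer to $x$ to a point nearer to
$x'$, and these two points alone tell on which side every other point lies.
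This removes the study of the sets of points nearer to $x$ or to $x'$, the
equidistant case, and the decomposition into four pieces
\cite[Lemmas~5.2--5.4]{CCNP}.
\item We do not try to find out which candidates are compatible. We show that
the candidate making the \emph{closest ends} of the two arcs adjacent is always
compatible. Thus the minimum of four numbers replaces the analysis of violating
quadruplets \cite[Lemma~5.5]{CCNP} and the subroutine testing them. This rule
also selects the strictly circular order whenever there is one.
\end{itemize}
Some ingredients have precedents. Chains are oriented by comparing their border
elements in~\cite{ArGuSi}, and placing objects one at a time on the left or on
the right is standard in the recognition of single-peaked
preferences~\cite{EsLaOz}. The inequalities shared with~\cite{CCNP} are pointed
out where they occur. All our proofs start from the definitions.

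Section~\ref{s:prel} fixes the terminology. Section~\ref{s:circ} gives a short
proof of the other theorem of~\cite{CCNP}, on pre-circular spaces, and
Section~\ref{s:verif} explains how to check a given order. The main theorem is
proved in Section~\ref{s:algo}; its proof uses neither Section~\ref{s:circ} nor
Section~\ref{s:verif}. We conclude in Section~\ref{s:concl}.

\section{Preliminaries}\label{s:prel}

In this section, we recall the classes of spaces considered in~\cite{CCNP}.

\subsection{Dissimilarities and circular orders}

A \emph{dissimilarity space} $(X,d)$ consists of a set $X$ of $n\ge2$ points
and a symmetric function $d\colon X^2\to\mathbb R$ with $d(x,x)=0$ and
$d(x,y)>0$ for $x\ne y$. Reading or comparing values of $d$, called
\emph{distances}, takes constant time. A sequence $(v_1,\dots,v_m)$ of distinct
points is \emph{strictly Robinson} if
$d(v_i,v_k)>\max\{d(v_i,v_j),d(v_j,v_k)\}$ whenever $i<j<k$. The \emph{ends} of
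a sequence are its first and last points. We write $\overline P$ for the
reverse of a sequence $P$, and $PQ$ for the concatenation of $P$ and $Q$.

A \emph{circular order} $\beta$ is an arrangement of $X$ around an oriented
circle. We write $x_1\co\dots\co x_m$ if these points are distinct and are met
in this order during one turn. The \emph{arc} $X_{xy}$ is the sequence of
points met when going from $x$ to $y$, both included, with $X_{xx}=(x)$. A
sequence \emph{follows} $\beta$ if it is an arc or the reverse of an arc. Two
circular orders are \emph{equivalent} if they are equal or opposite.

A sequence $S$ listing all of $X$ closes up into a circular order $[S]$. If two
sequences $P,Q$ partition $X$ and follow $\beta$, then $\beta$ is equivalent to
$[PQ]$ or to $[\overline PQ]$. These two orders are equivalent to each other
exactly when $P$ or $Q$ is a single point.

\subsection{Strict circular Robinson spaces}

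For four points $x\co y\co z\co t$, consider the conditions
\begin{align*}
\sqcR(x,y,z,t):\quad & d(x,z)>\min\{d(x,y),d(x,t)\},\\
\scR(x,y,z,t):\quad & d(x,z)>\min\bigl\{\max\{d(x,y),d(y,z)\},\,
                                   \max\{d(x,t),d(t,z)\}\bigr\}.
\end{align*}
We say that a circular order is
\begin{itemize}
\item \emph{strictly quasi-circular} if $\sqcR(x,y,z,t)$ holds for all
$x\co y\co z\co t$;
\item \emph{strictly pre-circular} if $\scR(x,y,z,t)$ holds for all
$x\co y\co z\co t$;
\item \emph{strictly circular} if, for all $x\ne z$, one of the arcs
$X_{xz},X_{zx}$ is strictly Robinson.
\end{itemize}
A space having such an order is a \emph{strictly quasi-circular},
\emph{strictly pre-circular}, or \emph{strictly circular Robinson space},
respectively, and the order is said to be \emph{compatible}. The non-strict
notions are obtained by replacing $>$ with $\ge$ in the two conditions and in
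the definition of a strictly Robinson sequence. (In~\cite{CCNP}, $\sqcR$ is
defined with distances from $z$ instead of $x$, which amounts to rotating the
quadruplet.)

Directly from the definitions, for every circular order,
\[
\text{strictly circular}\ \Longrightarrow\ \text{strictly pre-circular}\
\Longrightarrow\ \text{strictly quasi-circular}.
\]
Each property passes to the opposite order, so we may apply $\sqcR$ and $\scR$
to four points read in either direction around the circle.

\section{Pre-circular and circular orders coincide}\label{s:circ}

In this section, we reprove \cite[Theorem~3.3]{CCNP}. The next lemma takes the
place of the six-point inequality which is proved there by a minimal
counterexample.

\begin{lemma}\label{l:chords}
In a strictly pre-circular order, let $x\co y\co z$ with
$d(x,z)\le\max\{d(x,y),d(y,z)\}$. Then $d(s,t)<d(x,z)$ for every pair
$\{s,t\}\ne\{x,z\}$ of distinct points of $X_{zx}$.
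\end{lemma}

\begin{proof}
By symmetry, assume that $d(x,z)\le d(x,y)$. For each inner point $s$ of
$X_{zx}$, condition $\scR(x,y,z,s)$ gives $\max\{d(x,s),d(s,z)\}<d(x,z)$. This
settles the pairs containing $x$ or $z$. For the other pairs, say
$x\co y\co z\co s\co t$, it combines with $\scR(x,y,s,t)$ to give
\[
d(x,z)>d(x,s)>\min\{d(x,y),d(s,t)\}.
\]
Since $d(x,z)\le d(x,y)$, we get $d(s,t)<d(x,z)$.
\end{proof}

\begin{theorem}\label{t:pre}
A circular order is (strictly) pre-circular if and only if it is (strictly)
circular.
\end{theorem}

\begin{proof}
Only the direct implication needs a proof. Suppose that, in a strictly
pre-circular order, neither $X_{ab}$ nor $X_{ba}$ is strictly Robinson. Take
subsequences $(x,y,z)$ of $X_{ab}$ and $(u,v,w)$ of $X_{ba}$ which are not
strictly Robinson. The points $u,v,w$ lie in $X_{zx}$ and $v\notin\{x,z\}$, so
Lemma~\ref{l:chords} yields
\[
d(u,w)\le\max\{d(u,v),d(v,w)\}<d(x,z).
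\]
Symmetrically, $d(x,z)$ is smaller than $d(u,w)$, a contradiction. For the
non-strict case, exchange strict and weak inequality signs in
Lemma~\ref{l:chords}, in its proof, and in the last display.
\end{proof}

\section{Checking a given order}\label{s:verif}

In this section, we provide the test needed for recognition. Its first part is
the unimodality test of \cite{ArGuSi,CCNP}. Its second part applies the
definition directly and avoids the study of farthest neighbors in
\cite[Section~4.2]{CCNP}.

\begin{proposition}\label{p:check}
Whether a given circular order is strictly quasi-circular, and whether it is
strictly circular, can be decided in $O(n^2)$ time.
\end{proposition}

\begin{proof}
For each $x\in X$, write the order as $[x,v_1,\dots,v_{n-1}]$. The first
property asks that $d(x,v_j)>\min\{d(x,v_i),d(x,v_k)\}$ whenever $i<j<k$. If
this fails, then the minimum of $d(x,\cdot)$ on $v_i,\dots,v_k$ is attained at
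an inner point, and the inequality fails for this point and its two neighbors.
So it suffices to test consecutive triples.

For the second property, an arc $(v_1,\dots,v_m)$ with $m\ge3$ is strictly
Robinson if and only if $(v_1,\dots,v_{m-1})$ and $(v_2,\dots,v_m)$ are, and
$d(v_1,v_m)>\max\{d(v_1,v_{m-1}),d(v_2,v_m)\}$. Hence we can classify the
$O(n^2)$ arcs by increasing length, in constant time each, and then inspect
$X_{xz}$ and $X_{zx}$ for all $x\ne z$.
\end{proof}

\section{The seriation algorithm}\label{s:algo}

In this section, we construct two sequences which follow every compatible
order, and we show how to join them. The algorithm and the number of compatible
orders are then immediate.

\subsection{How to unfold a sorted row}

Pick any point $p_1$ and list $X$ as $p_1,\dots,p_n$ by nondecreasing distance
from $p_1$, breaking ties arbitrarily. Let $k$ be the largest index with
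$d(p_k,p_1)\le d(p_k,p_n)$. The index $1$ has this property and $n$ does not.
Thus $1\le k<n$ and
\begin{equation}\label{e:cut}
d(p_k,p_1)\le d(p_k,p_n),\qquad d(p_{k+1},p_n)\le d(p_{k+1},p_1).
\end{equation}

Define the sequence $\Unfold(q_1,\dots,q_m)$ as follows. Start with $(q_1)$.
For $i=2,\dots,m$, add $q_i$ at the right end if $d(q_m,q_i)<d(q_m,q_1)$, and
at the left end otherwise. The three inequalities in the next proof are
variants of those in \cite[Lemmas~4.2 and~5.1]{CCNP}.

\begin{lemma}\label{l:unfold}
The sequences $\Unfold(p_1,\dots,p_k)$ and
$\Unfold(p_n,p_{n-1},\dots,p_{k+1})$ follow every strictly quasi-circular
order.
\end{lemma}

\begin{proof}
Fix such an order. The points $p_1$ and $p_n$ cut the circle into two
\emph{sides}. If $u$ comes before $v$ on a side traversed from $p_1$ to $p_n$,
then $\sqcR(p_1,u,v,p_n)$ gives
\[
d(p_1,v)>\min\{d(p_1,u),d(p_1,p_n)\}=d(p_1,u).
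\]
So the indices increase along each side.

Let $(q_1,\dots,q_m)$ be either of the two lists to be unfolded; we may assume
$m\ge2$. By the above, the points $q_2,\dots,q_m$ fill an initial part of each
side, starting from $q_1$, in the order of the list. Hence it suffices to show
that the points added at the right end are exactly those on the side of
$z=q_m$.

The point $z$ itself is added at the right end. Let $r$ be the point of
$\{p_1,p_n\}$ other than $q_1$, so that $d(z,q_1)\le d(z,r)$ by~\eqref{e:cut},
and let $1<i<m$. If $q_i$ is on the side of $z$, then it lies between $z$ and
$q_1$, and $\sqcR(z,q_i,q_1,r)$ forces $d(z,q_i)<d(z,q_1)$. If $q_i$ is on the
other side, then $\sqcR(z,q_1,q_i,r)$ gives $d(z,q_i)>d(z,q_1)$.
\end{proof}

\subsection{How to join two arcs}

Call a bipartition of $X$ \emph{separated} if each part has at least two points
and, for some $\delta$, all distances within a part are less than $\delta$,
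while all distances between the parts are at least $\delta$. Such bipartitions
appear in \cite[Proposition~5.10]{CCNP}, where they are derived from the
existence of two compatible orders. Our key observation is that one compatible
order suffices, if the closest ends of two complementary arcs are not adjacent
in it.

\begin{lemma}\label{l:ends}
Let $[PQ]$ be strictly quasi-circular, where $P=(a,\dots,a')$ and
$Q=(b,\dots,b')$ have at least two points each. Suppose that
\[
\delta:=d(a,b)\le\min\{d(a,b'),d(a',b),d(a',b')\}.
\]
Then the bipartition $\{P,Q\}$ is separated, and $[PQ]$ is not strictly
pre-circular.
\end{lemma}

\begin{proof}
By $\sqcR$, the distance from a point to the points of an arc not containing it
is minimized at an end of the arc. Thus, in a pair $u\in P$, $v\in Q$, we can
replace $u$ by an end of $P$, and then $v$ by an end of $Q$, without increasing
the distance. Hence all distances between $P$ and $Q$ are at least $\delta$.

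Now let $u$ come before $v$ in $P$. Since $d(a,b')\ge\delta=d(a,b)$, condition
$\sqcR(a,v,b,b')$ forces $d(a,v)<\delta$. If $u\ne a$, then, since
$d(v,b)\ge\delta>d(v,a)$, condition $\sqcR(v,u,a,b)$ forces $d(v,u)<d(v,a)$.
In either case $d(u,v)<\delta$. As $[PQ]=[QP]$, the same holds within $Q$, so
$\{P,Q\}$ is separated.

Finally, $\scR(a,a',b,b')$ fails because $d(a,b)\le d(a',b)$ and
$d(a,b)\le d(a,b')$.
\end{proof}

For a separated bipartition, both ways of joining are equally good. This is the
easy direction of \cite[Proposition~5.10]{CCNP}, whose argument we recall.

\begin{lemma}\label{l:flip}
If $[PQ]$ is strictly quasi-circular and $\{P,Q\}$ is separated, then
$[\overline PQ]$ is strictly quasi-circular.
\end{lemma}

\begin{proof}
Let $x\co y\co z\co t$ in $[\overline PQ]$. If at least three of these points
lie in one part, then the four points have the same or the opposite order in
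$[PQ]$, so $\sqcR(x,y,z,t)$ holds. Otherwise, the part containing $x$ contains
$y$ or $t$ but not $z$, so $d(x,z)\ge\delta>\min\{d(x,y),d(x,t)\}$.
\end{proof}

\subsection{The algorithm}

The whole procedure is given in Algorithm~\ref{a:main}. It returns a circular
order on every input, and all ties may be broken arbitrarily.

\begin{algorithm}[htbp]
\caption{\textsc{SortUnfoldJoin}}\label{a:main}
\begin{algorithmic}[1]
\Require a dissimilarity space $(X,d)$.
\Ensure a circular order on $X$.
\State pick $p_1\in X$ and sort $X$ as $p_1,\dots,p_n$ by distance from $p_1$
\State let $k$ be the largest index with $d(p_k,p_1)\le d(p_k,p_n)$
\State let $P=\Unfold(p_1,\dots,p_k)$ and $Q=\Unfold(p_n,p_{n-1},\dots,p_{k+1})$
\State choose an end $a$ of $P$ and an end $b$ of $Q$ minimizing $d(a,b)$
\State reverse $P$ and $Q$ as needed, so that they start with $a$ and $b$
\State \textbf{return} $[\overline PQ]$ \Comment{$a$ and $b$ become adjacent}
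\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:main}
Algorithm~\ref{a:main} runs in $O(n\log n)$ time. If $(X,d)$ is a strictly
quasi-circular (respectively, strictly pre-circular or strictly circular)
Robinson space, then the returned order is strictly quasi-circular
(respectively, strictly pre-circular or strictly circular).
\end{theorem}

\begin{proof}
After the sort, all steps take $O(n)$ time. Let $\beta$ be a compatible order
of any of the three kinds; in particular, $\beta$ is strictly quasi-circular.
By Lemma~\ref{l:unfold}, $\beta$ is equivalent to the output $[\overline PQ]$
or to $[PQ]$. If $\beta$ is equivalent to the output, we are done. If not, then
$P$ and $Q$ have at least two points each, and Lemma~\ref{l:ends} applies by
the choice of $a$ and $b$. It shows that $\beta$ is not strictly pre-circular,
so we are in the quasi-circular case. It also shows that $\{P,Q\}$ is
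separated, so the output is strictly quasi-circular by Lemma~\ref{l:flip}.
\end{proof}

Applying Proposition~\ref{p:check} to the output, we recover
\cite[Corollary~5.7]{CCNP}:

\begin{corollary}
Strictly quasi-circular Robinson spaces and strictly circular Robinson spaces
can be recognized in $O(n^2)$ time.
\end{corollary}

For an illustration, take the points $0,1,5,9,12,14,17$ of a circle of length
$20$, with the arc distance. Sorting from $0$ gives $0,1,17,5,14,12,9$, and
$k=3$. The unfolded sequences are $(1,0,17)$ and $(14,12,9,5)$. Their closest
ends are $17$ and $14$, and the output is $[1,0,17,14,12,9,5]$.

The role of the joining rule is visible on the example of
\cite[Section~2.3]{CCNP}, where $d(x,y)=d(z,t)=1$, $d(x,z)=d(y,t)=2$, and
$d(x,t)=d(y,z)=3$. Both candidates $[x,y,z,t]$ and $[x,y,t,z]$ are strictly
quasi-circular, so no test of $\sqcR$ can tell them apart. Only the second is
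strictly circular, and it is the one obtained by joining the closest ends.

\subsection{Counting the compatible orders}

The proof above also yields \cite[Propositions~5.9 and~5.10]{CCNP}:

\begin{proposition}
Up to equivalence, a strictly circular Robinson space has exactly one strictly
circular order. A strictly quasi-circular Robinson space has two strictly
quasi-circular orders up to equivalence if it has a separated bipartition, and
one otherwise.
\end{proposition}

\begin{proof}
We saw in the proof of Theorem~\ref{t:main} that a strictly quasi-circular
order not equivalent to the output is equivalent to $[PQ]$, is not strictly
circular, and exists only if $\{P,Q\}$ is separated. Conversely, take a
separated bipartition and a strictly quasi-circular order. Four points
alternating between the parts would violate $\sqcR$, so both parts are arcs. By
Lemma~\ref{l:flip}, reversing one of them gives a second, inequivalent,
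strictly quasi-circular order.
\end{proof}

\section{Conclusion}\label{s:concl}

We have shown that strict circular seriation, like its linear counterpart,
comes down to sorting one row of the distance matrix. Beyond the row of $p_1$,
the algorithm reads only the rows of $p_k$, $p_{k+1}$, and $p_n$, and four more
entries. Strictness is used in an essential way in Lemma~\ref{l:unfold}:
without it, many points of one side can be at the same distance from $p_1$, and
sorting no longer orders them. Our argument therefore does not address the
non-strict recognition problem raised in~\cite{CCNP}.

\end{document}
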